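\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Blaschke products via multiplicative chaos]{Blaschke products via Gaussian multiplicative chaos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Saksman proved that an analytic self-map of the disc having a Gaussian multiplicative chaos as a Clark measure is almost surely a Blaschke product, and found the convergence exponent of its zeroes. We give a short proof of both results, the critical chaos included, by varying a single Gaussian variable. In the subcritical case we only need the regular part of the covariance to be continuous.
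\end{abstract}

\maketitle

\section{Introduction}

A finite positive measure $\mu\neq0$ on the unit circle $\T$ determines an analytic map $\varphi:\D\to\D$ of the unit disc through
\begin{equation}\label{eq:clark}
\varphi(z)=\frac{h(z)-1}{h(z)+1},\qquad h(z)\coloneqq\int_{\T}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\mu(\theta).
\end{equation}
One says that $\mu$ is the \emph{Clark measure} of $\varphi$ at the point $1$, after \cite{Cla72}. Huang and Saksman \cite{HS25} studied the random function obtained when $\mu$ is the \emph{Gaussian multiplicative chaos} $\mu_\gamma=\text{``}e^{\gamma X}d\theta\text{''}$, $\gamma\in(0,\sqrt2]$, of a centered Gaussian field $X$ on $\T$ with covariance
\begin{equation}\label{eq:cov}
K(\theta,\theta')=\log\frac{1}{|e^{i\theta}-e^{i\theta'}|}+g(\theta,\theta').
\end{equation}
Our standing assumption is that
\begin{equation}\label{eq:hyp}
g\ \text{is continuous, and if $\gamma=\sqrt2$, then $g\in W^{s,2}(\T^2)$ for some $s>1$.}
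\end{equation}
The Sobolev condition serves only to guarantee that the critical chaos exists.

Recall that a \emph{Blaschke product} is a function of the form
\begin{equation*}
B(z)=e^{ic}z^{n}\prod_{z_k\neq0}\frac{|z_k|}{z_k}\,\frac{z_k-z}{1-\overline{z}_kz},\qquad \sum_k(1-|z_k|)<\infty,
\end{equation*}
with $c\in\R$ and an integer $n\geq0$. We reprove the two theorems of \cite{HS25} in the following form.

\begin{theo}\label{thm1}
Let $\gamma\in(0,\sqrt2]$ and assume \eqref{eq:hyp}. The function $\varphi$ given by \eqref{eq:clark} with $\mu=\mu_\gamma$ is a Blaschke product with probability one.
\end{theo}

\begin{theo}\label{thm2}
In the same setting, let $(z_k)$ list the zeroes of $\varphi$ with multiplicity. With probability one,
\begin{enumerate}
\item $\sum_k(1-|z_k|)^\beta<\infty$ for every $\beta>1-\gamma^2/8$;
\item $\sum_k(1-|z_k|)^\beta=\infty$ for every $\beta<1-\gamma^2/8$.
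\end{enumerate}
\end{theo}

In \cite{HS25} (we refer throughout to the arXiv version) Theorem~\ref{thm1} is stated for $g\in W^{s,2}$ with $s>1$, and Theorem~\ref{thm2} for $g\in W^{2,2}$. Both conditions imply \eqref{eq:hyp}. As there, the endpoint $\beta=1-\gamma^2/8$ is not treated.

The main difficulty is the singularity of $\log(1/|\varphi(z)|)$ at $h(z)=1$. For a general field, Huang and Saksman remove it by integrating out two Gaussian modes without a common zero. They construct these modes by the spectral theory of compact perturbations, and then estimate the level sets of convex functions in the plane. For the divergence in Theorem~\ref{thm2} they invoke the multifractal spectrum of the chaos \cite{Bert23}.

We replace all of these steps by the use of one Gaussian variable $N$, the average of $X$ at scale $1-|z|$ around $z/|z|$. The mode attached to $N$ may change sign, but only far from $z$, where the Poisson kernel is small. Hence, unless the total mass of $\mu$ is very large, $\RRe h(z)$ crosses the level $1$ at a definite speed as $N$ increases. This disposes of the singularity. Shifting the mean of the same variable makes $\RRe h(z)$ and $|h(z)+1|$ roughly of order one, which gives the divergence. All that we quote about the chaos is its construction and the scaling of the moments of the mass of an arc.

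Several ingredients are borrowed. From \cite{HS25} we keep the reduction to averages of $\log(1/|\varphi|)$, the idea of integrating out Gaussian modes, the dyadic estimate of the moment of order $1/2$ of $\RRe h$, and the idea of seeking the lower bound where $\RRe h$ and $|h+1|$ are of moderate size. Bounding a density by monotonicity in one random parameter is familiar from Wegner's estimate \cite{Weg81}. The change of measure in Section~\ref{sec:lower} is a one-scale version of the rooted measure of Kahane and Peyri\`ere \cite{KP76,Kah85}, and the use of a chaos with an auxiliary parameter is standard in multifractal analysis \cite[Section~4]{RV14}, \cite{Bert23}. What we add is the choice of a mode depending on $z$, the cut-off on the total mass, and the observation that the lower bound can be proved at a single scale.

\section{Background on Gaussian multiplicative chaos}\label{sec:chaos}

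\subsection{Construction and moments}
We identify $\T$ with $\R/2\pi\mathbb{Z}$. Fix a smooth compactly supported $\psi\geq0$ of integral one, and let $\psi_\eps=\eps^{-1}\psi(\cdot/\eps)$ and $X_\eps=\psi_\eps*X$. Put $a_\eps=1$ if $\gamma<\sqrt2$, and $a_\eps=\sqrt{\log(1/\eps)}$ if $\gamma=\sqrt2$. Other conventions multiply the chaos by a positive constant, which affects nothing below.

\begin{fact}[Construction]\label{fact:constr}
Under \eqref{eq:hyp}, the measures
\begin{equation*}
a_\eps\exp\Big(\gamma X_\eps(\theta)-\frac{\gamma^2}{2}\E[X_\eps(\theta)^2]\Big)\,d\theta
\end{equation*}
converge weak$^*$ in probability, as $\eps\to0$, to a finite measure $\mu_\gamma$. Almost surely $\mu_\gamma(\T)>0$.
\end{fact}

\begin{fact}[Moments]\label{fact:mom}
Let $0<|p|<1$. There is $C<\infty$ such that for all arcs $I\subset\T$,
\begin{equation*}
\E[\mu_\gamma(I)^p]\leq C|I|^{\xi(p)},\qquad \xi(p)\coloneqq\Big(1+\frac{\gamma^2}{2}\Big)p-\frac{\gamma^2}{2}p^2.
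\end{equation*}
\end{fact}

For Fact~\ref{fact:constr}, see \cite{Kah85,Ber17} when $\gamma<\sqrt2$ and \cite[Section~5]{JSW19} when $\gamma=\sqrt2$. For Fact~\ref{fact:mom}, see \cite[Theorem~3.27]{BP24} or \cite[Proposition~2.5]{RV16} when $\gamma<\sqrt2$, and \cite[Corollaries~6 and~7]{DRSV14} and \cite[Theorem~2.11]{Pow21} when $\gamma=\sqrt2$. These results are local, so they apply on the circle. The constant does not depend on the position of $I$, because rotating $X$ changes $K$ by at most $2\|g\|_\infty$, and by Kahane's convexity inequality this changes moments by a bounded factor.

\subsection{Notation}
From now on $\mu=\mu_\gamma$, and we always write
\begin{equation*}
z=re^{i\tau},\qquad \eps=1-r,
\end{equation*}
with $r\in(r_*,1)$ for a deterministic $r_*>1/2$ close enough to $1$. The constants in $\lesssim$, $\asymp$ and $O(1)$ are deterministic and independent of $z$ and $\theta$. The real part of $h$ is
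\begin{equation*}
x(z)\coloneqq\RRe h(z)=\int_\T P_z\,d\mu,\qquad P_z(\theta)=\frac{1-r^2}{|e^{i\theta}-z|^2}\asymp\frac{\eps}{|e^{i\theta}-z|^2}.
\end{equation*}

\begin{lemm}\label{lem:kernel}
If $s\geq1+\gamma^2/2$ and $0<|p|<1$, then
\begin{equation*}
\E\left[\left(\int_\T\frac{d\mu(\theta)}{|e^{i\theta}-z|^{s}}\right)^{p}\right]\lesssim\eps^{\xi(p)-sp}.
\end{equation*}
\end{lemm}

\begin{proof}
Let $I_j$, $0\leq j\leq n$, be the arc with center $\tau$ and length $\min(2^j\eps,2\pi)$, where $n$ is the first index with $I_n=\T$. Then
\begin{equation*}
\eps^{-s}\mu(I_0)\lesssim\int_\T\frac{d\mu(\theta)}{|e^{i\theta}-z|^{s}}\lesssim\sum_{j=0}^n(2^j\eps)^{-s}\mu(I_j).
\end{equation*}
For $p<0$, use the first inequality and Fact~\ref{fact:mom}. For $p>0$, the second inequality, the subadditivity of $t\mapsto t^p$ and Fact~\ref{fact:mom} give the bound $\sum_j(2^j\eps)^{\xi(p)-sp}$. This geometric sum is comparable to its first term, since $\xi(p)-sp\leq-\gamma^2p^2/2<0$.
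\end{proof}

\subsection{Splitting off one Gaussian variable}
To the point $z$ we attach
\begin{equation*}
N\coloneqq X_\eps(\tau),\qquad \sigma^2\coloneqq\E[N^2],\qquad f(\theta)\coloneqq\int_\T\psi_\eps(\tau-\theta')K(\theta',\theta)\,d\theta'.
\end{equation*}
Thus $f$ is a continuous function, the covariance of $N$ with the field. We have
\begin{equation}\label{eq:f}
f(\theta)=\log\frac{1}{|e^{i\theta}-z|}+O(1),\qquad \sigma^2=\log\frac1\eps+O(1).
\end{equation}
Indeed, $g$ is bounded, $|e^{i\theta}-z|\asymp\eps+\operatorname{dist}(\theta,\tau)$, and $\int\psi(v)\log|t-\eps v|\,dv=\log(\eps+|t|)+O(1)$ uniformly in $t\in\R$, as one sees by scaling to $\eps=1$. This gives the first estimate, and the second follows from $\sigma^2=(\psi_\eps*f)(\tau)$.

\begin{lemm}\label{lem:split}
Let $T\coloneqq\gamma N/\sigma^2$, a centered Gaussian variable of variance $\gamma^2/\sigma^2$. Then
\begin{equation*}
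d\mu=e^{Tf}d\widetilde\mu,
\end{equation*}
where the finite random measure $\widetilde\mu$ is independent of $T$.
\end{lemm}

\begin{proof}
The field $\widetilde X\coloneqq X-\sigma^{-2}Nf$ is jointly Gaussian with $N$ and uncorrelated with it, hence independent of it. We have $\gamma X_\delta=\gamma\widetilde X_\delta+T\,(\psi_\delta*f)$, and $\psi_\delta*f\to f$ uniformly as $\delta\to0$. By Fact~\ref{fact:constr}, the measure $\widetilde\mu\coloneqq e^{-Tf}\mu$ is therefore the limit in probability of $a_\delta\exp(\gamma\widetilde X_\delta-\frac{\gamma^2}{2}\E[X_\delta^2])\,d\theta$. These measures are functions of $\widetilde X$ alone.
\end{proof}

\section{Counting the zeroes: two preparatory lemmas}

\subsection{Reduction to circular means}
Both theorems will be read off from the decay of
\begin{equation*}
m(r)\coloneqq\frac1{2\pi}\int_0^{2\pi}\log\frac{1}{|\varphi(re^{i\tau})|}\,d\tau\in[0,\infty].
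\end{equation*}
The next lemma is deterministic and classical in nature; compare \cite[Section~4.1]{HS25}.

\begin{lemm}\label{lem:jensen}
Let $\varphi:\D\to\D$ be analytic with zeroes $(z_k)$, and let $0<\beta<1$.
\begin{enumerate}
\item[(i)] If $\int_{r_0}^1(1-r)^{\beta-2}m(r)\,dr<\infty$ for some $r_0\in(0,1)$, then $\varphi$ is a Blaschke product and $\sum_k(1-|z_k|)^\beta<\infty$.
\item[(ii)] If $\varphi$ is a Blaschke product and $\sum_k(1-|z_k|)^\beta<\infty$, then $(1-r)^{\beta-1}m(r)$ stays bounded as $r\to1$.
\end{enumerate}
\end{lemm}

\begin{proof}
In both cases $\varphi\not\equiv0$, so $\varphi=BG$, where $B$ is a Blaschke product, $G$ has no zeroes and $|G|\leq1$ \cite[Section~II.2]{Gar07}. Jensen's formula, applied to each factor, gives
\begin{equation}\label{eq:jensen}
m(r)=\log\frac1{|G(0)|}+\sum_k\min\Big(\log\frac1r,\,\log\frac1{|z_k|}\Big),
\end{equation}
and all the terms are non-negative.

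In case (i) we must have $|G(0)|=1$, because $(1-r)^{\beta-2}$ is not integrable near $1$. By the maximum principle $G$ is a unimodular constant. Moreover, each of the zeroes with $|z_k|\geq r_0$, that is, all but finitely many, contributes to the integral at least $\int_{|z_k|}^1(1-r)^{\beta-1}dr=(1-|z_k|)^\beta/\beta$.

In case (ii) the first term of \eqref{eq:jensen} vanishes. Bound the terms with $z_k\neq0$ by $\min(a,b)\leq a^{1-\beta}b^{\beta}$, and the finitely many others by $\log(1/r)$.
\end{proof}

\subsection{A density bound}
The following lemma is the key step.

\begin{lemm}\label{lem:density}
There is a constant $c>0$ such that, with $\Omega_r\coloneqq\{\mu(\T)\leq c/\eps\}$,
\begin{equation*}
\E\big[F(x(z))\one_{\Omega_r}\big]\lesssim\sigma\int_{1/2}^\infty F(v)\,dv
\end{equation*}
uniformly over all Borel functions $F\geq0$ that vanish outside $[1/2,\infty)$.
\end{lemm}

\begin{proof}
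By \eqref{eq:f}, the function $f$ is bounded below by a constant, and $f(\theta)<1$ is possible only when $|e^{i\theta}-z|\gtrsim1$, in which case $P_z(\theta)\lesssim\eps$. So there is a constant $C_1>0$ with
\begin{equation}\label{eq:key}
fP_z\geq P_z-C_1\eps\qquad\text{on }\T.
\end{equation}
Take $c=1/(4C_1)$. With $\widetilde\mu$ as in Lemma~\ref{lem:split}, consider the smooth convex function
\begin{equation*}
u(t)\coloneqq\int_\T e^{tf}P_z\,d\widetilde\mu,\qquad t\in\R,
\end{equation*}
so that $x(z)=u(T)$. On the event $\Omega_r\cap\{x(z)\geq1/2\}$, \eqref{eq:key} gives
\begin{equation*}
u'(T)=\int_\T fP_z\,d\mu\geq x(z)-C_1\eps\,\mu(\T)\geq\frac14.
\end{equation*}
Hence $F(x(z))\one_{\Omega_r}\leq F(u(T))\one_{\{T\in J\}}$, where $J\coloneqq\{t:u'(t)\geq1/4\}$. By convexity $J$ is an interval (possibly empty), and $u$ is strictly increasing on it. Both $u$ and $J$ are determined by $\widetilde\mu$, whereas $T$ is independent of $\widetilde\mu$ and has a density bounded by $\sigma/\gamma$. The substitution $v=u(t)$ yields
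\begin{equation*}
\E\big[F(u(T))\one_{\{T\in J\}}\,\big|\,\widetilde\mu\big]\leq\frac\sigma\gamma\int_JF(u(t))\,dt\leq\frac{4\sigma}{\gamma}\int_{1/2}^\infty F(v)\,dv.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the Blaschke property and of the upper bound}

\begin{prop}\label{prop:upper}
We have $\E[m(r)\one_{\Omega_r}]\lesssim\eps^{\gamma^2/8}\log(1/\eps)$.
\end{prop}

\begin{proof}
Write $h(z)=x+iy$. Then
\begin{equation*}
\log\frac1{|\varphi(z)|}=\frac12\log\frac{(x+1)^2+y^2}{(x-1)^2+y^2}\leq\log\frac{x+1}{|x-1|}.
\end{equation*}
The right-hand side is at most $4x$ when $x\leq1/2$, and at most $\log(1+2/|x-1|)$ for all $x\geq0$. Therefore
\begin{equation*}
\log\frac1{|\varphi(z)|}\lesssim\sqrt{x}\,\log\frac1\eps+F(x),\qquad F(v)\coloneqq\log\Big(1+\frac2{|v-1|}\Big)\one_{\{|v-1|<\eps\}}.
\end{equation*}
Lemma~\ref{lem:kernel} with $s=2\geq1+\gamma^2/2$ and $p=1/2$ gives
\begin{equation*}
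\E\big[\sqrt x\,\big]\lesssim\eps^{1/2}\,\eps^{\xi(1/2)-1}=\eps^{\gamma^2/8}.
\end{equation*}
Since $\int F\lesssim\eps\log(1/\eps)$, Lemma~\ref{lem:density} and \eqref{eq:f} give $\E[F(x)\one_{\Omega_r}]\lesssim\eps\log^{3/2}(1/\eps)\lesssim\eps^{\gamma^2/8}$. It remains to average over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and of Theorem~\ref{thm2}\,(1)]
Let $1-\gamma^2/8<\beta<1$. By Proposition~\ref{prop:upper}, the integral
\begin{equation*}
\int_{r_*}^1(1-r)^{\beta-2}m(r)\one_{\Omega_r}\,dr
\end{equation*}
has finite expectation, so it is almost surely finite. As $\mu(\T)<\infty$, the event $\Omega_r$ occurs for all $r$ beyond some random $r_0<1$. By Lemma~\ref{lem:jensen}\,(i), almost surely $\varphi$ is a Blaschke product and $\sum_k(1-|z_k|)^\beta<\infty$. The sum decreases in $\beta$, so a sequence of values $\beta\downarrow1-\gamma^2/8$ covers all exponents at once.
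\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We compare $\log(1/|\varphi|)$ with the weight
\begin{equation*}
w(z)\coloneqq\exp\Big(\frac\gamma2N-\frac{\gamma^2}{8}\sigma^2\Big).
\end{equation*}
On the circle $|z|=r$ this is the density that approximates the subcritical chaos $\mu_{\gamma/2}$. By Fact~\ref{fact:constr},
\begin{equation}\label{eq:W}
W(r)\coloneqq\frac1{2\pi}\int_0^{2\pi}w(re^{i\tau})\,d\tau\longrightarrow\frac{\mu_{\gamma/2}(\T)}{2\pi}>0\qquad\text{in probability as }r\to1.
\end{equation}

\begin{prop}\label{prop:lower}
Let $0<p<1$. There are random variables $R(r)\geq0$ with $\E[R(r)]\lesssim\eps^{p^2}$ such that
\begin{equation*}
W(r)\leq\eps^{-\gamma^2/8-8p}\,m(r)+R(r).
\end{equation*}
\end{prop}

\begin{proof}
Consider the probability measure $d\Q_z=w(z)\,d\PP$. Its density is a function of $N$ and shifts the mean of $N$ by $\gamma\sigma^2/2$, hence that of $T$ by $\gamma^2/2$. By Lemma~\ref{lem:split}, the law of $\mu$ under $\Q_z$ is thus the law of $e^{\gamma^2f/2}\mu$ under $\PP$. By \eqref{eq:f},
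\begin{equation*}
e^{\gamma^2f(\theta)/2}\asymp|e^{i\theta}-z|^{-\gamma^2/2}.
\end{equation*}
We apply Lemma~\ref{lem:kernel} with the exponents $(2+\gamma^2/2,-p)$ and $(1+\gamma^2/2,p)$ in place of $(s,p)$. Since $|h(z)|\leq2\int_\T|e^{i\theta}-z|^{-1}d\mu(\theta)$, we obtain
\begin{align*}
\E_{\Q_z}\big[x(z)^{-p}\big]&\lesssim\eps^{-p}\,\E\left[\left(\int_\T\frac{d\mu(\theta)}{|e^{i\theta}-z|^{2+\gamma^2/2}}\right)^{-p}\right]\lesssim\eps^{-\gamma^2p^2/2},\\
\E_{\Q_z}\big[|h(z)+1|^{p}\big]&\lesssim1+\E\left[\left(\int_\T\frac{d\mu(\theta)}{|e^{i\theta}-z|^{1+\gamma^2/2}}\right)^{p}\right]\lesssim\eps^{-\gamma^2p^2/2}.
\end{align*}
Also, by \eqref{eq:f},
\begin{equation*}
\E_{\Q_z}\big[(\eps^{\gamma^2/8}w(z))^{p}\big]=\eps^{\gamma^2p/8}\,e^{\gamma^2\sigma^2p(1+p)/8}\lesssim\eps^{-\gamma^2p^2/8}.
\end{equation*}
As $\gamma^2\leq2$, all three moments are $\lesssim\eps^{-p^2}$. By Markov's inequality, the event
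\begin{equation*}
A_z\coloneqq\Big\{\max\big(x(z)^{-1},\ |h(z)+1|,\ \eps^{\gamma^2/8}w(z)\big)>\eps^{-2p}\Big\}
\end{equation*}
satisfies $\E[w(z)\one_{A_z}]=\Q_z(A_z)\lesssim\eps^{p^2}$. Outside $A_z$ we have
\begin{equation*}
\log\frac1{|\varphi(z)|}\geq\frac{1-|\varphi(z)|^2}{2}=\frac{2x(z)}{|h(z)+1|^2}\geq\eps^{6p}\geq\eps^{\gamma^2/8+8p}\,w(z).
\end{equation*}
So in all cases $w(z)\leq\eps^{-\gamma^2/8-8p}\log(1/|\varphi(z)|)+w(z)\one_{A_z}$. Average over $\tau$, and let $R(r)$ be the average of the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,(2)]
Let $0<\beta<1-\gamma^2/8$, and choose $p\in(0,1)$ with $\gamma^2/8+8p<1-\beta$. By \eqref{eq:W} and Proposition~\ref{prop:lower}, there is a deterministic sequence $r_n\to1$ along which $W(r_n)-R(r_n)$ converges almost surely to a positive limit. The same proposition then shows that
\begin{equation*}
(1-r_n)^{\beta-1}m(r_n)\longrightarrow\infty\qquad\text{almost surely.}
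\end{equation*}
Since $\varphi$ is a Blaschke product by Theorem~\ref{thm1}, Lemma~\ref{lem:jensen}\,(ii) forces $\sum_k(1-|z_k|)^\beta=\infty$ almost surely. Taking a sequence $\beta\uparrow1-\gamma^2/8$ and using monotonicity in $\beta$ completes the proof.
\end{proof}

\end{document}
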